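# About the exact boundary of replica symmetry in Hebbian neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albanese, Alessandrelli, Annibale and Barra proposed to detect replica symmetry breaking in neural networks by expanding the one-step free energy around the Parisi parameter $\theta=1$. We prove that a global form of this test is necessary and sufficient for the replica-symmetric formula to be correct. This holds at every load, temperature and Mattis magnetization. The energy of a pattern may be Hopfield's quadratic term plus any smooth Lipschitz function, with no convexity or symmetry. We then give a condition under which the test reduces to the de Almeida–Thouless inequality. For dense networks with energy $-\sum_\mu m_\mu^P$ and even $P\ge4$, we find that the de Almeida–Thouless line is the true boundary if and only if $P=4$.

## 1 Introduction

Phase diagrams of neural networks are usually drawn from replica-symmetric (RS) formulas [4], so it matters where these are correct. The customary answer is the de Almeida–Thouless (AT) line [3], computed for the Hopfield model in [13]. Building on Toninelli's work [28], the authors of [1] gave a simpler derivation and extended it to $P$-node interactions. They differentiate the one-step (1RSB) free energy at $\theta=1$, and infer the sign of the derivative from its curvature at a stationary point assumed to be a global extremum. This compares two trial expressions. It does not determine the true free energy on either side of the line.

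For Gaussian mixed $p$-spin models a one-step test is known to be exact [18, 27]. Lopatto [20] proved that it reduces to the AT inequality in the Sherrington–Kirkpatrick model. For mixtures it need not [22]. Networks at linear load lie outside this theory. Their free energy has recently been expressed as an infinite-dimensional variational problem, for the Hopfield model [2] and for the Ising perceptron with bounded potential and no field [23]. For Gaussian patterns, [11] announces a formula and symmetry breaking below the glass temperature. For general potentials, however, the RS formula was to our knowledge established only at small load [9, 27], and no characterization of its domain was available.

In this work we give that characterization (Theorem 1). We also show when it reduces to the AT line, extending Lopatto's theorem (Theorem 2), and we settle the question for dense networks (Theorem 3).

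The main new step is the lower bound. As in [8, 9, 14], we condition on an iterative solution of the TAP equations. Those works then use a second moment, which is in general not sharp. We instead bound the relative entropy of a planted model, and this succeeds whenever the test is passed. Planted models locate condensation in sparse systems [12] and appear in the perceptron in [17]. Our analysis of the planted model borrows tools from [5, 15]. The upper bound adapts the contact-point method of Mourrat [21], in the form used in [23], to fixed magnetization as in [10]. The two bounds are proved in Appendices A and B, and Appendix C removes their truncations.

## 2 The Hopfield model and its nonlinear extensions

Consider neurons $\sigma\in\{\pm1\}^N$ and independent Rademacher patterns $\xi^0,\dots,\xi^K$, with $K/N\to\alpha>0$. Put $m_\mu=\xi^\mu\cdot\sigma/N$ and $x_\mu=\sqrt N m_\mu$. The pattern to be retrieved is $\xi^0$, which we gauge to $(1,\dots,1)$.

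Fix $m\in[0,1)$ and attainable values $m^{(N)}\to m$, and let $\Sigma_N=\{\sigma:m_0=m^{(N)}\}$. The energy of $\xi^0$ is constant on $\Sigma_N$, so we drop it. Every other pattern has Boltzmann factor $e^{F(x_\mu)}$, where
$$F(x)=\tfrac\beta2x^2+f(x),\qquad \beta\ge0 .$$
We assume that $f$ is *regular*, meaning $C^3$ with $f',f'',f'''$ bounded. The Hopfield model is $f=0$. The case $\beta=0$ contains smooth perceptrons and restricted Boltzmann machines with bounded hidden units.

As in [4], we study states in which no other pattern is condensed. Their pressure is
$$p_{N,\varepsilon}=\frac1N\log\sum_{\sigma\in\Sigma_N:\ \max_{\mu\ge1}|m_\mu|\le\varepsilon}\exp\sum_{\mu=1}^KF(x_\mu).\tag{1}$$
Let $\overline p$ and $\underline p$ be its upper and lower limits in probability as $N\to\infty$, followed by $\varepsilon\downarrow0$. For $\beta=0$ the constraint has no effect (Appendix C.1).

Below, $Z,Z_1,Z_2$ are independent standard Gaussians. For $t\le1$ with $\Delta(t):=1-\beta(1-t)>0$, set
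$$\Phi(t,z)=\log\mathbb E\,e^{F(z+\sqrt{1-t}Z)},\qquad u=\partial_z\Phi .$$
Completing the square shows that $u(t,z)-\beta z/\Delta(t)$ is bounded and Lipschitz in $z$. An *RS solution* is a triple $(q,r,\lambda)$ with $\Delta(q)>0$ and
$$m=\mathbb E\tanh(\lambda+\sqrt rZ),\quad q=\mathbb E\tanh^2(\lambda+\sqrt rZ),\quad r=\alpha\,\mathbb E\,u(q,\sqrt qZ)^2.\tag{2}$$
Its pressure is
$$p_{\rm RS}=\alpha\,\mathbb E\,\Phi(q,\sqrt qZ)+\mathbb E\log2\cosh(\lambda+\sqrt rZ)-\lambda m-\tfrac r2(1-q).\tag{3}$$
We call the solution *exact* if $\underline p=\overline p=p_{\rm RS}$.

In the 1RSB scheme the overlap equals $q$ with weight $\theta$ and $q_1\in[q,1)$ with weight $1-\theta$. Let $\bar q=\theta q+(1-\theta)q_1$, and let $\lambda_a$ solve $\mathbb E\tanh(\lambda_a+\sqrt aZ)=m$. Define
$$V_\theta[F]=\tfrac1\theta\,\mathbb E_1\log\mathbb E_2\exp\theta\Phi\big(q_1,\sqrt qZ_1+\sqrt{q_1-q}\,Z_2\big),$$
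$$J_\theta(a,b)=\tfrac1\theta\,\mathbb E_1\log\mathbb E_2\big(2\cosh(\lambda_a+\sqrt aZ_1+\sqrt bZ_2)\big)^\theta-\lambda_am-\tfrac a2(1-\bar q)-\tfrac b2\big(1-(1-\theta)q_1\big),$$
and $p_{\rm 1RSB}=\alpha V_\theta[F]+\sup_{a,b\ge0}J_\theta(a,b)$.

The expansion around $\theta=1$ involves two diffusions:
$$dX_t=u(t,X_t)\,dt+dB_t,\quad X_q=\sqrt qZ;\qquad dY_s=\tanh Y_s\,ds+dB_s,\quad Y_r=\lambda+\sqrt rZ .$$
They are Brownian motions tilted by $e^{\Phi(t,X_t)-\Phi(q,X_q)}$ and by $e^{-(s-r)/2}\cosh Y_s/\cosh Y_r$, respectively. Put
$$\rho(t)=\alpha\,\mathbb E\,u(t,X_t)^2,\qquad\kappa(s)=\mathbb E\tanh^2Y_s .$$
Both $u(t,X_t)$ and $\tanh Y_s$ are martingales. Hence $\rho'=\alpha\mathbb E(\partial_zu)^2\ge0$ and $\kappa'=\mathbb E\,\mathrm{sech}^4Y_s>0$. Let $\omega:[q,1)\to[r,\infty)$ be the inverse of $\kappa$, and define
$$\mathcal K(q_1)=\frac12\int_q^{q_1}\big(\rho(t)-\omega(t)\big)\,dt,\qquad\Lambda=\rho'(q)\,\kappa'(r).\tag{4}$$
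The function $\mathcal K$ plays the role of the derivative studied in [1], and $\Lambda\le1$ is the AT inequality. Since $\mathcal K(q)=\mathcal K'(q)=0$ and $\mathcal K''(q)=(\Lambda-1)/(2\kappa'(r))$,
$$\mathcal K\le0\ \text{ on }[q,1)\quad\Longrightarrow\quad\Lambda\le1.\tag{5}$$

**Lemma 1.** *As $\theta\uparrow1$, $\ p_{\rm 1RSB}\le p_{\rm RS}-(1-\theta)\big(\mathcal K(q_1)+o(1)\big)$.*

*Proof.* The derivative of $\theta^{-1}\log\mathbb Ee^{\theta U}$ at $\theta=1$ is the relative entropy of the law tilted by $e^U$. Girsanov's theorem therefore gives
$$\alpha V_\theta=\alpha\,\mathbb E\,\Phi(q,\sqrt qZ)-\frac{1-\theta}2\int_q^{q_1}\rho+o(1-\theta).$$

At $\theta=1$, $J_1$ depends only on $a$. Write $T$ and $S$ for $\tanh$ and $\mathrm{sech}^2$ of $\lambda_a+\sqrt aZ$. Then $J_1'(a)=\frac12(q-\mathbb ET^2)$, and implicit differentiation gives
$$\tfrac{d}{da}\mathbb ET^2=\mathbb ES^2-2\,\mathbb ES\;\mathrm{Var}_S(T).$$
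Here $\mathrm{Var}_S$ refers to the law reweighted by $S$, whose potential has second derivative $2S+1/a$. The Brascamp–Lieb inequality gives $\mathrm{Var}_S(T)<\mathbb ES^2/(2\mathbb ES)$. So $J_1$ is strictly concave, with its maximum at $a=r$. Also $J_1(a)\le\log2+\sqrt a-a(1-q)/2$.

From $(2\cosh y)^\theta\le2\cosh\theta y\le2^{1-\theta}(2\cosh y)^\theta$ we obtain
$$J_\theta(a,b)\le J_1(a)+(1-\theta)\Big[\tfrac{\log2}\theta+\tfrac a2(q_1-q)-\tfrac b2(1-q_1)\Big].$$
Since $J_\theta(r,0)\ge J_1(r)$, the maximizers $(a,b)$ stay bounded and $a\to r$. On bounded sets the expansion in $\theta$ is uniform, with continuous coefficients. By Girsanov's theorem again,
$$\sup J_\theta\le J_1(r)+(1-\theta)\Big[\tfrac r2(q_1-q)+\tfrac12\sup_{b\ge0}\int_r^{r+b}(q_1-\kappa(s))\,ds+o(1)\Big].$$
The supremum is attained at $r+b=\omega(q_1)$, where the bracket equals $\frac12\int_q^{q_1}\omega+o(1)$. ∎

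**Theorem 1.** *Every RS solution satisfies $\overline p\le p_{\rm RS}$. It is exact if and only if $\mathcal K(q_1)\le0$ for all $q_1\in[q,1)$. Otherwise $\overline p<p_{\rm RS}$, and this is the case whenever $\Lambda>1$.*

*Proof.* Appendices A and C.1 show that $\overline p\le p_{\rm 1RSB}$ for all $\theta$ and $q_1$. By Lemma 1, $\overline p\le p_{\rm RS}$, strictly if some $\mathcal K(q_1)>0$. Appendices B and C.1 show that $\underline p\ge p_{\rm RS}$ when $\mathcal K\le0$. The last claim is (5). ∎

The global test can be strictly stronger than the AT inequality. Take $\beta=m=0$ and an even, nonconstant $f$ with $\mathbb E[e^{f(Z)}(Z^2-1)]=0$. The solution $q=0$ then has $\Lambda=0$ at every load. But $\rho$ is a nonzero function proportional to $\alpha$, so $\mathcal K$ takes positive values for large $\alpha$.

To see when the two conditions agree, we need a curvature bound. It sharpens the decay estimate for $\kappa'$ in [20], whose monotone-density observation we reuse.

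**Lemma 2.** *If $0\le\lambda\le r$, then $\omega''\ge\frac32\,\omega'$.*

*Proof.* With $S=\mathrm{sech}^2Y_s$, Itô's formula gives $\kappa''=\mathbb E[4S^2-6S^3]$. We must show
$$\mathbb E[6S^3-4S^2]\ge\tfrac32(\mathbb ES^2)^2.\tag{6}$$
The symmetrized density of $Y_s$, divided by $\cosh y$, is proportional to a Gaussian convolution of $e^{-y^2/2r}\cosh(\lambda y/r)/\cosh y$ (of a point mass at $0$ if $r=0$). It is therefore nonincreasing in $|y|$. So $\sinh|Y_s|$ has a nonincreasing density, and its law is a mixture of uniform laws on intervals $[0,\tan\phi]$. By Jensen's inequality it suffices to prove (6) for one of these.

Put $v=\cos^{2/3}\phi$. Since $S=1/(1+\sinh^2Y_s)$, direct integration gives
$$a:=\mathbb ES^2=\tfrac12\big(\phi\cot\phi+v^3\big),\qquad\mathbb ES^3=\tfrac14v^6+\tfrac34a .$$
Thus (6) reads $3a^2-a\le3v^6$. The classical inequality $(\sin\phi/\phi)^3\ge\cos\phi$ gives $a\le a_0:=(v+v^3)/2$. As $3a^2-a$ is convex and vanishes at $0$, it is enough to check $a=a_0$. There
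$$3v^6-3a_0^2+a_0=\tfrac v4\big[v(3v^2-1)^2+2(1-v)^2\big]\ge0.\qquad∎$$

**Theorem 2.** *Let $\chi(t)=\frac23(1-e^{-3t/2})$. Suppose that $\rho$ is $C^2$, that $\rho''\le\frac32\rho'$ on $[q,1)$, and that $r\ge\chi(q)\rho'(q)$. Then $\mathcal K\le0$ if and only if $\Lambda\le1$.*

*Proof.* Assume $\Lambda\le1$. We show that $\rho\le\omega$, starting from $\rho(q)=\omega(q)=r$.

Suppose first $\lambda\le r$. Then $e^{-3t/2}\omega'$ is nondecreasing by Lemma 2, while $e^{-3t/2}\rho'$ is nonincreasing. Since $\rho'(q)\le\omega'(q)$, we get $\rho'\le\omega'$.

Suppose now $\lambda>r$, so that $q>0$. Let $\kappa_0,\omega_0$ be the functions for $\lambda=r=0$, for which $|Y_s|$ has the law of $|s+\sqrt sZ|$. Our $|Y_r|$ stochastically dominates $|r+\sqrt rZ|$, and the one-dimensional diffusion $|Y|$ preserves this order. Hence $\kappa\ge\kappa_0$ and $\kappa'\le\kappa_0'$ on $[r,\infty)$. Integrating Lemma 2 from $0$ gives $\omega_0\le\chi\omega_0'$, so
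$$s\kappa'(s)\le s\kappa_0'(s)\le\chi(\kappa_0(s))\le\chi(\kappa(s)).$$
This says that $\omega\le\chi\omega'$. On the other hand $(\rho-\chi\rho')'=\chi(\frac32\rho'-\rho'')\ge0$, so $\rho\ge\chi\rho'$. Therefore $(\omega-\rho)'\ge(\omega-\rho)/\chi$, and Grönwall's lemma concludes. ∎

As a check, take $f=0$. Then $\rho'=\alpha\beta^2/\Delta(t)^2$ is decreasing and $r=q\rho'(q)$, so Theorem 2 applies. The test becomes $\alpha\beta^2\,\mathbb E\,\mathrm{sech}^4(\lambda+\sqrt rZ)\le\Delta(q)^2$. At $\lambda=\beta m$ this is the line of [1, 13].

## 3 Hebbian networks with $P$-node interactions

We turn to the dense Hamiltonian $H=-\frac N{P!}\sum_\mu m_\mu^P$ of [1, 19], with $P\ge4$ even and $K/N^{P-1}\to\alpha$. Its pressure is defined by (1) with
$$F(x)=\tfrac\beta{P!}N^{1-P/2}\big(x^P-\mathbb Ex_1^P\big),$$
where we have subtracted a constant.

Appendix C.2 shows that this pressure is asymptotically that of a Gaussian mixed $p$-spin model on $\Sigma_N$. Its covariance at overlap $t$ is $N\nu(t)$, where
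$$\nu(t)=\frac{\alpha\beta^2}{(P!)^2}\sum_{k=2,4,\dots,P}k!\binom Pk^2\big((P-k-1)!!\big)^2\,t^k.\tag{7}$$
The terms with $k<P$ come from repeated indices in $m_\mu^P$, as is known from replica computations (see e.g. [24]). They are absent from the line in [1], which corresponds to sums over distinct indices. For that variant the transition at $m=0$ is the discontinuous one of the pure $P$-spin glass [16].

We now set $\rho=\nu'$. The last equation in (2) becomes $r=\nu'(q)$, the first term of (3) becomes $\frac12(\nu(1)-\nu(q))$, and (4) is unchanged.

**Theorem 3.** *The conclusions of Theorem 1 hold for these networks. Moreover:*

*(a) For $P=4$ and all $\alpha,\beta,m$, an RS solution is exact if and only if*
$$\tfrac{\alpha\beta^2}4(1+2q^2)\,\mathbb E\,\mathrm{sech}^4(\lambda+\sqrt rZ)\le1,\qquad r=\tfrac{\alpha\beta^2}{12}(3q+2q^3).$$

*(b) For $P\ge6$ and $m=0$, the solution $q=0$ has $\Lambda=\nu''(0)$. It is exact if and only if $\Lambda\le\Lambda_P$, where*
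$$\Lambda_P:=\inf_{0<t<1}\frac{\nu''(0)}{\nu(t)}\int_0^t\omega_0\ <\ 1$$
*depends only on $P$. For $\Lambda_P<\Lambda\le1$ this solution is AT-stable, yet no RS solution is exact.*

*Proof.* Let $\mathcal P(\lambda)$ be the limiting pressure of the Gaussian model on the whole cube, in the field $\lambda$. By the Parisi formula [25], $\mathcal P(\lambda)\le p_{\rm RS}+\lambda m$. By [18, Corollary 3.6], equality holds if and only if
$$\widetilde{\mathcal K}(t):=\tfrac12\int_q^t\nu''(s)\big(\Gamma(s)-s\big)\,ds\le0\quad\text{for all }t\in[0,1].$$
Here $\Gamma=\kappa\circ\nu'$ on $[q,1]$, while on $[0,q]$
$$\Gamma(s)=\mathbb E_1\Big(\mathbb E_2\tanh\big(\lambda+\sqrt{\nu'(s)}Z_1+\sqrt{r-\nu'(s)}Z_2\big)\Big)^2 .$$
On $[0,q]$, $\Gamma$ is a power series with nonnegative coefficients, with $\Gamma(q)=q$ and $\Gamma'(q)=\Lambda$. So the condition for $t<q$ follows from $\Lambda\le1$.

For $t\ge q$ and $s\ge r$, put
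$$j(t,s)=\tfrac12\int_q^t(\rho-s)+\tfrac12\int_r^s(\kappa-q).$$
Then $\mathcal K(t)=j(t,\omega(t))=\min_sj(t,s)$, and $\widetilde{\mathcal K}(t)=j(t,\rho(t))=\min_{t'}j(t',\rho(t))$. Hence
$$\mathcal K(t)\le\widetilde{\mathcal K}(t)\le\mathcal K\big(\kappa(\rho(t))\big).\tag{8}$$
Together with (5), this shows that the two tests are equivalent.

If they fail, then $\overline p\le\mathcal P(\lambda)-\lambda m<p_{\rm RS}$. If they hold, the convex function $\mathcal P$ is touched from above at $\lambda$ by the smooth RS bound with $q$ fixed, whose slope there is $m$. So $\mathcal P'(\lambda)=m$, and the magnetization concentrates at $m$. Flipping $o(N)$ spins changes the pressure of a slice by $o(1)$. The pressure of $\Sigma_N$ therefore tends to $\mathcal P(\lambda)-\lambda m=p_{\rm RS}$.

*(a)* Here $\nu(t)=\frac{\alpha\beta^2}{24}(3t^2+t^4)$, so on $[0,1]$
$$\rho''/\rho'=4t/(1+2t^2)\le\sqrt2<\tfrac32 .$$
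Integrating over $[0,q]$ gives $r\ge\chi(q)\rho'(q)$. Theorem 2, whose proof uses nothing else about $\rho$, applies.

*(b)* At $m=0$ we have $\lambda=0$ and $\Gamma(0)=0$. A solution with $q>0$ then has $\Lambda>1$ by strict convexity of $\Gamma$, so it is not exact. For $q=0$ we have $2\mathcal K(t)=\nu(t)-\int_0^t\omega_0$, which gives the threshold $\Lambda_P$. By (8), it remains to find $t$ with $\widetilde{\mathcal K}(t)>0$ when $\nu''(0)=1$.

The Fourier transform of $\mathrm{sech}$ gives
$$1-\kappa_0(s)=e^{-s/2}\,\mathbb E\,\mathrm{sech}(\sqrt sZ)=\frac12\int_{\mathbb R}\frac{e^{-s(1+k^2)/2}}{\cosh(\pi k/2)}\,dk .$$
Using $1+k^2\le e^{k^2}$ and $\cosh y\le e^{y^2/2}$, we get
$$I(h):=\frac12\int_h^\infty(1-\kappa_0)=\frac12\int_{\mathbb R}\frac{e^{-h(1+k^2)/2}\,dk}{(1+k^2)\cosh(\pi k/2)}\ \ge\ e^{-h/2}\sqrt{\frac{\pi}{2h+4+\pi^2/2}} .$$
Since $I(0)=\log2$, with $h=\nu'(t)$ we have
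$$\widetilde{\mathcal K}(t)=\tfrac12\nu(t)+\tfrac h2(1-t)+I(h)-\log2 .$$

In (7), the ratio of the quartic to the quadratic coefficient is $(P-2)^2/12$. For $P\ge8$ this gives $\nu(1)\ge2$, so $\widetilde{\mathcal K}(1)>0$.

For $P=6$ we have $\nu(t)=\frac12t^2+\frac23t^4+\frac4{45}t^6$. At $t=\sqrt3/2$ we find $\nu=63/80$ and $h=3.3\,t<2.858$. Therefore
$$\widetilde{\mathcal K}(t)>0.3937+0.1914+0.1109-0.6932>0.\qquad∎$$

The proof of (a) applies to any mixture with $\nu'''\le\frac32\nu''$ on $[0,1]$. Every such spin glass is thus replica symmetric exactly up to its AT line, in every field. The case $\nu'''=0$ is the theorem of [20].

## 4 Discussion

The derivative at $\theta=1$ proposed in [1] decides whether an RS solution is correct, provided that its sign is checked for all $q_1$. The AT inequality is the local part of this test. It is the whole test under the curvature condition of Theorem 2, and it misses the transition in dense networks with $P\ge6$.

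Our results concern the pressure of states with at most one condensed pattern. They do not describe the broken phase, and they do not cover hard constraints, where $f$ takes the value $-\infty$. We do not claim that the constant $3/2$ is optimal.

## Appendix A: The one-step upper bound

In Appendices A and B the patterns are standard Gaussian vectors $g^\mu$, and $G$ is a regular function. We put
$$\mathcal Z=\sum_{\sigma\in\Sigma_N}\exp\sum_{\mu\le K}G(g^\mu\cdot\sigma/\sqrt N),\qquad p_N[G]=N^{-1}\mathbb E\log\mathcal Z .$$
We write $p_{N}^h[G]$ when independent $\mathcal N(0,h)$ fields also act on the neurons. Brackets denote Gibbs averages, and $R=\sigma^1\cdot\sigma^2/N$.

**Lemma 3.** *Let $\ell(s)=\log\langle e^{s\mathcal H}\rangle$ for an observable $\mathcal H$. Suppose that, for some $s>0$ and both signs, $\mathbb E\ell(\pm s)\le\pm sc+B$ and $\mathbb E|\ell(\pm s)-\mathbb E\ell(\pm s)|\le B$. Then $\mathbb E\langle|\mathcal H-c|\rangle\le(4B+\log2)/s$.*

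*Proof.* By Jensen's inequality, $s\langle|\mathcal H-c|\rangle\le\log2+\sum_\pm(\ell(\pm s)\mp sc)_+$. ∎

For nondecreasing $Q:(0,1)\to[0,1]$, let $V(Q)=\phi(0,0)$, where
$$\partial_t\phi+\tfrac12\big(\phi_{zz}+|\{Q\le t\}|\,\phi_z^2\big)=0,\qquad\phi(1,\cdot)=G .$$
We use two known facts.

**(F1)** Suppose that the overlap array asymptotically satisfies the Ghirlanda–Guerra identities, and that the law of $R$ converges to a law with quantile function $Q$. Then, for a new pattern $g$,
$$\mathbb E\log\big\langle e^{G(g\cdot\sigma/\sqrt N)}\big\rangle\to V(Q).$$
Indeed, the left side is continuous in the law of the array, and by positivity and ultrametricity the limiting array is a limit of Ruelle cascades [25, Chapters 1–2].

**(F2)** If $\int_v^1Q\ge\int_v^1Q'$ for all $v$, then $V(Q)\le V(Q')$ [23, Section 3]. Indeed, for step functions the variation of $V$ is $-\frac12\int\delta Q\,U$. Here $U(v)$ is the second moment of the martingale $\phi_z$ at time $Q(v)$, so it is nonnegative and nondecreasing. Summation by parts and $L^1$-continuity give the claim. Only bounds on the derivatives of $G$ are used.

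**Proposition 1.** *Uniformly in $h\ge0$, $\ p^h_N[G]\le\alpha V_\theta[G]+\sup J_\theta+\frac h2(1-q)+o(1)$.*

*Proof.* Introduce the following independent objects:

- a Poisson variable $K_t$ of mean $tN$, for $t\in[0,\alpha]$;
- Poisson–Dirichlet weights $(v_\gamma)$ of parameter $\theta$;
- standard Gaussian vectors $\eta,\eta^\gamma\in\mathbb R^N$;
- centered Gaussian processes $H_k(\sigma)$ with covariance $R^k$, for $k\ge1$.

With $s_N=N^{3/8}$, $a,b\ge0$ and $y\in[0,2]^{\mathbb N}$, define
$$\begin{aligned}\Psi={}&\frac1N\mathbb E\log\sum_{\gamma,\ \sigma\in\Sigma_N}v_\gamma\exp\Big(\sum_{\mu\le K_t}G\big(\tfrac{g^\mu\cdot\sigma}{\sqrt N}\big)+(\sqrt a\,\eta+\sqrt b\,\eta^\gamma)\cdot\sigma+s_N\sum_k2^{-k}y_kH_k(\sigma)\Big)\\&-\tfrac a2(1-\bar q)-\tfrac b2\big(1-(1-\theta)q_1\big)-\frac{4s_N^2}N\sum_k4^{-k}(y_k-1)^2 .\end{aligned}$$
Let $M(t)=\max_{a,b,y}\Psi$. The first line is at most $C+\sqrt a+\theta b/2$, so the maximizers lie in a compact set independent of $N$ and $t$.

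The perturbation changes $\Psi$ by $o(1)$, and adding a pattern changes $N\Psi$ by $O(1)$. Taking $(a,b)=(h,0)$ therefore gives
$$p_N^h[G]\le M(\alpha)+\tfrac h2(1-q)+o(1).$$
At $t=0$, bound the indicator of $\Sigma_N$ by $\exp\big(\lambda_a(\sum_i\sigma_i-Nm^{(N)})\big)$. The sum then factorizes, and $M(0)\le\sup J_\theta+o(1)$.

The function $M$ is Lipschitz. For almost every $t$, $M'(t)=\mathbb E\log\langle e^{G(g\cdot\sigma/\sqrt N)}\rangle$ at any maximizer. It remains to show that this has upper limit at most $V_\theta[G]$ along every sequence of times and maximizers.

The $y_k$-derivative of the first line of $\Psi$ is $N^{-1}s_N^24^{-k}y_k(1-\mathbb E\langle R^k\rangle)$. So a maximizer has $y_k\in[1,4/3]$.

The logarithm in $\Psi$ has variance $O(N)$. To see this, average over $(v_\gamma,\eta^\gamma)$ first, which removes a fluctuation of bounded variance. What remains is $O(\sqrt{N+K_t})$-Lipschitz in the Gaussian variables, and its mean moves by $O(1)$ per pattern.

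By maximality in $y_k$, Lemma 3 now applies to $\mathcal H=s_N2^{-k}H_k$ with $s=N^{-1/8}$ and $B=C\sqrt N$. It gives
$$\mathbb E\big\langle|H_k-\mathbb E\langle H_k\rangle|\big\rangle=O(N^{1/4})=o(s_N).$$
Gaussian integration by parts turns this into the Ghirlanda–Guerra identities [25, Section 3.2]. Pass to a subsequence along which (F1) applies.

The conditions $\partial_a\Psi\le0$ and $\partial_b\Psi\le0$ read
$$\mathbb E\langle R\rangle\ge\bar q,\qquad\mathbb E\langle R\,1_{\gamma^1=\gamma^2}\rangle\ge(1-\theta)q_1 .$$
By the invariance of Poisson–Dirichlet weights, $\mathbb E\langle1_{\gamma^1=\gamma^2}\rangle=1-\theta$. Hence $\int_0^1Q\ge\bar q$ and $\int_\theta^1Q\ge(1-\theta)q_1$.

The map $v\mapsto\int_v^1Q$ is concave. It therefore dominates the corresponding integral for $Q'=q1_{(0,\theta)}+q_11_{[\theta,1)}$. By (F2), $V(Q)\le V(Q')=V_\theta[G]$. ∎

## Appendix B: The matching lower bound

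**Proposition 2.** *If $\mathcal K\le0$, then for every regular $G$,*
$$\liminf_N p_N[G]\ge p_{\rm RS}-\alpha\,\mathbb E(F-G)(X_1).$$

### B.1 Conditioning on the TAP iteration

Let $A$ be the matrix with rows $g^\mu/\sqrt N$, and write $u(z)=u(q,z)$. Starting from $\mathbf m^0=\sqrt q\,\mathbf 1$ and $\mathbf n^{-1}=0$, iterate
$$\mathbf z^j=A\mathbf m^j-(1-q)\mathbf n^{j-1},\quad\mathbf n^j=u(\mathbf z^j),\quad\mathbf m^{j+1}=\tanh\big(\lambda+A^{\mathsf T}\mathbf n^j-d\,\mathbf m^j\big),$$
where $d=\alpha\mathbb Eu'(\sqrt qZ)$. If $q=0$, all these vectors vanish.

State evolution [6, 7] gives the following limits of empirical laws, in probability and in the $W_2$ distance. For $j\ge1$, that of $\mathbf m^j$ tends to the law of $\tanh Y_r$. That of $(\mathbf z^j,\mathbf z^{j+1})$ tends to a centered Gaussian with variances $q$ and covariance $c_j$, where
$$c_0=m\sqrt q\in[0,q],\qquad c_{j+1}=\Xi(c_j).$$
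The map $\Xi$ composes the Gaussian correlation maps of $\sqrt\alpha\,u$ and $\tanh(\lambda+\cdot)$. It is a power series with nonnegative coefficients, either constant or strictly convex. Moreover $\Xi(q)=q$ and $\Xi'(q)=\Lambda\le1$, by (5). Hence $c_j\to q$.

Fix $k\ge2$. Let $\mathcal A$ be generated by $A\mathbf m^j$ for $j\le k$ and by $A^{\mathsf T}\mathbf n^j$ for $j<k$. Let $\Pi_1$ and $\Pi_2$ project onto the spans of these $\mathbf n^j$ and $\mathbf m^j$, respectively. Given $\mathcal A$, the matrix $A$ has the law of
$$A'=\bar A+\Pi_1^\perp\tilde A\,\Pi_2^\perp .$$
Here $\tilde A$ is an independent copy of $A$, and $\bar A=A-\Pi_1^\perp A\Pi_2^\perp$ is $\mathcal A$-measurable with rank at most $2k+1$.

Since $\log\mathcal Z$ concentrates, we may fix a sequence of realizations of $\mathcal A$ along which the above limits hold, $\|\bar A\|\le C$, and $N^{-1}\mathbb E[\log\mathcal Z\mid\mathcal A]=p_N[G]+o(1)$.

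### B.2 A planted model

Sort the neurons by $m_i^k$ and cut them into consecutive blocks of sizes between $\sqrt N$ and $2\sqrt N$. Prescribe the sum of the spins in each block, with total $Nm^{(N)}$. We can do this so that the vector $\bar{\mathbf m}$ of block means satisfies $|\bar{\mathbf m}-\mathbf m^k|^2=o(N)$.

Let $\mathcal U$ be the uniform measure on the resulting subset of $\Sigma_N$. Put $\tau=\sigma-\bar{\mathbf m}$ and $\hat\tau=\tau/|\tau|$. Under $\mathcal U$:

- $|\tau|^2=N(1-q+o(1))$ is constant, and $\mathbb E\,\tau\tau^{\mathsf T}\preceq2I$;
- $\mathcal U$ is at most $e^{o(N)}$ times the product measure with means $\bar m_i$;
- the entropy is $N\big(\mathbb E\log2\cosh Y_r-\lambda m-r(1-q)\big)+o(N)$.

Consider $W=(X_1-X_q-(1-q)u(X_q))/\sqrt{1-q}$. Given $X_q=z$, it is centered, because $u(t,X_t)$ is a martingale. Its density $w(z,\cdot)$ with respect to the standard Gaussian is given by
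$$\log w(z,s)=F\big(z+(1-q)u(z)+\sqrt{1-q}\,s\big)-\Phi(q,z)-\sqrt{1-q}\,u(z)s-\tfrac{1-q}2u(z)^2 .$$
This is $\frac12\beta(1-q)s^2$ plus a function of $s$ that is Lipschitz uniformly in $z$. Since $\beta(1-q)<1$,
$$\sup_z\mathbb E\,w(z,Z)^{\varsigma}<\infty\quad\text{for some }\varsigma>1.\tag{9}$$

Let $\zeta$ be a sample of $K$ independent $\mathcal N(0,q)$ variables, rearranged in the same order as $\mathbf z^k$. Then $\mathbb E|\zeta-\mathbf z^k|^2=o(N)$.

The planted law $\mathbb Q$ draws $\sigma$ from $\mathcal U$. It then draws the rows $g^\mu$ of $\sqrt N\tilde A$ independently, with densities $w(\zeta_\mu,g\cdot\hat\tau)$ with respect to the standard Gaussian. Let $\mathcal D$ be the relative entropy of the resulting law of $\tilde A$ with respect to its original law, averaged over $\zeta$.

**Lemma 4.** *If $\mathcal K\le0$, then $\mathcal D=o(N)$.*

*Proof of Proposition 2.* Under $\mathbb Q$, put $W_\mu=g^\mu\cdot\hat\tau$. Given $\zeta$, these are independent and centered, with bounded variances. Also $\|\tilde A\|$ is bounded in $L^2$.

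The vectors $\bar A\tau$, $\Pi_2\tau$ and $\Pi_1W$ have bounded second moments, because the three matrices have bounded rank and norm. Moreover $A'\mathbf m^k=\mathbf z^k+(1-q)\mathbf n^{k-1}$. Hence
$$A'\sigma=\zeta+(1-q)u(\zeta)+\sqrt{1-q}\,W+e,\qquad\mathbb E|e|\le\sqrt N\big(C\sqrt{q-c_{k-1}}+o(1)\big),$$
with $C$ independent of $k$. Up to their order, the entries of the main term are independent copies of $X_1$. The mean of $\sum_\mu G((A'\sigma)_\mu)$ is thus at least
$$N\big(\alpha\mathbb EG(X_1)-C\sqrt{q-c_{k-1}}-o(1)\big).$$

The mutual information between $\sigma$ and $\tilde A$, given $\zeta$, is at most
$$K\,\mathbb E\log w(X_q,W)=K\Big(\mathbb EF(X_1)-\mathbb E\Phi(q,X_q)-\frac{(1-q)r}{2\alpha}\Big).$$
The entropy of $\sigma$ given $(\tilde A,\zeta)$ is that of $\mathcal U$ minus this information. Applying the Gibbs variational principle to this conditional law gives
$$N^{-1}\mathbb E_{\mathbb Q}\log\mathcal Z(A')\ge p_{\rm RS}-\alpha\mathbb E(F-G)(X_1)-C\sqrt{q-c_{k-1}}-o(1).$$

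Finally, $\log\mathcal Z(A')$ is a $C\sqrt N$-Lipschitz function of $\sqrt N\tilde A$. By the Gaussian transport–entropy inequality, its means under the two laws differ by at most $C\sqrt{N\mathcal D}=o(N)$. Let $N\to\infty$, and then $k\to\infty$. ∎

### B.3 Proof of Lemma 4

Relative entropy is unchanged by reordering rows, so we may take the $\zeta_\mu$ independent. Call the planted configuration $\sigma^*$. Observe a Poisson$(tN)$ number of pairs $(\zeta_\mu,g^\mu)$, together with $\sqrt h\,\tau^*+\eta$ for a standard Gaussian vector $\eta$. The log-likelihood ratio is
$$L(t,h)=\log\sum_\sigma\mathcal U(\sigma)\prod_\mu w(\zeta_\mu,g^\mu\cdot\hat\tau)\;e^{h\tau\cdot\tau^*+\sqrt h\,\eta\cdot\tau-h|\tau|^2/2}.$$
Let $D=\mathbb EL/N$ and $\varrho=\tau\cdot\tau^*/N$, and let brackets denote the posterior. By Bayes' rule, $\sigma^*$ and the replicas are exchangeable. Differentiating gives
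$$\partial_hD=\tfrac12\mathbb E\langle\varrho\rangle\in\big[0,\tfrac{|\tau|^2}{2N}\big],\qquad\partial_tD=\mathbb E\big[\langle w\rangle\log\langle w\rangle\big]\in[0,C].$$
In the second formula $w=w(\sqrt qZ,g\cdot\hat\tau)$, with $Z$ and $g$ new standard Gaussians. Each row adds a bounded amount of relative entropy, so it suffices to prove $D(\alpha,0)\to0$.

For $y\in[0,1-q]$ and $h\ge0$, define the increasing convex functions
$$k_1(y)=\frac1{2\alpha}\int_q^{q+y}(\rho-r),\qquad k_2(h)=\frac12\int_r^{r+h}(\kappa-q).$$
We need three facts.

*(i) $D(0,h)\le k_2(h)+o(1)$, locally uniformly in $h$.* Bound $\mathcal U$ by $e^{o(N)}$ times the product measure. The sum then factorizes into scalar channels. For a spin of prior mean $\tanh Y_r$, the posterior mean at strength $s$ has the law of $\tanh Y_{r+s}$. The average relative entropy is therefore $\frac12\int_0^h\mathbb E(\tanh Y_{r+s}-\tanh Y_r)^2ds=k_2(h)$.

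*(ii) If $\varrho\to y$ in probability, then $\partial_tD\to k_1(y)$.* The replica variables $g\cdot\hat\tau^l$ become equicorrelated, with correlation $c=y/(1-q)$. By the method of moments and truncation using (9), $\langle w\rangle$ converges in law to
$$\mathbb E_2\,w\big(\sqrt qZ,\sqrt c\,Z_1+\sqrt{1-c}\,Z_2\big),$$
and $\langle w\rangle\log\langle w\rangle$ is uniformly integrable. The limit is the likelihood ratio, relative to Brownian motion, of the path $X_t-X_q-(t-q)u(X_q)$ up to time $q+y$. By Girsanov's theorem its entropy is
$$\tfrac12\int_q^{q+y}\mathbb E\big(u(t,X_t)-u(X_q)\big)^2dt=k_1(y).$$

*(iii) $k_2(h)\le\max_y[hy/2-\alpha k_1(y)]$.* At $y=\kappa(r+h)-q$ we have $hy/2-\alpha k_1(y)-k_2(h)=-\mathcal K(q+y)\ge0$.

Now fix $\delta\in(0,1)$ and set
$$\psi(t,h)=\max_{0\le y\le1-q}\big[hy/2-(\alpha-t)k_1(y)-\delta y^2\big],$$
$$M(t)=\max_{h>0}\big[D(t,h)-\psi(t,h)-\delta(h+1/h)\big].$$
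The maximizer $y_*$ in $\psi$ is unique and Lipschitz in $h$. We have $\partial_h\psi=y_*/2$ and $\partial_t\psi=k_1(y_*)$.

Since $D\le C+h(1-q+o(1))/2$ and $\psi\ge h(1-q)/2-C$, the maximizers in $M$ stay in a compact subset of $(0,\infty)$. At a maximizer, for small $|s|$,
$$\mathbb E\langle\varrho\rangle\le y_*+2\delta,\qquad D(t,h+s)-D(t,h)\le s\,\partial_hD+C_\delta s^2.\tag{10}$$

We claim that $\varrho$ concentrates there. Permutations within blocks act transitively on the support of $\mathcal U$, so the law of $L$ does not depend on $\sigma^*$. Adding a row changes $L$ by a variable with second moment $\mathbb E[\langle w\rangle\log^2\langle w\rangle]\le C$, by (9). The Poisson and Gaussian Poincaré inequalities then give $\mathrm{Var}\,L=O(N)$.

Put $\mathcal H=\tau\cdot\tau^*+\eta\cdot\tau/(2\sqrt h)-|\tau|^2/2$. Then
$$L(t,h+s)-L(t,h)=\log\langle e^{s\mathcal H}\rangle+O(s^2|\eta||\tau|).$$
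Lemma 3 with $s=N^{-1/4}$, together with (10), gives $\mathbb E\langle|\mathcal H-\mathbb E\langle\mathcal H\rangle|\rangle=O(N^{3/4})$. Integrating by parts in $\eta$, with covariances taken under $\mathbb E\langle\cdot\rangle$,
$$\mathrm{Cov}\Big(\varrho,\frac{\mathcal H}N\Big)=\mathrm{Var}\,\varrho-\frac12\mathrm{Cov}\Big(\frac{\tau^1\cdot\tau^*}N,\frac{\tau^1\cdot\tau^2}N\Big)\ge\frac12\mathrm{Var}\,\varrho .$$
The inequality uses Cauchy–Schwarz and exchangeability. Thus $\mathrm{Var}\,\varrho\to0$ uniformly in $t$.

By (ii) and (10), for almost every $t$,
$$M'(t)=\partial_tD-k_1(y_*)\le C\delta+o(1),$$
with $C$ independent of $\delta$. By (i) and (iii), $M(0)\le\delta+o(1)$. Therefore
$$D(\alpha,0)\le D(\alpha,\sqrt\delta)\le M(\alpha)+\tfrac12\sqrt\delta+2\sqrt\delta\le C\sqrt\delta+o(1).$$
Let $\delta\downarrow0$. ∎

## Appendix C: Removing the truncations

### C.1 Linear load

Let $G$ be regular. The third derivative of $\log\mathcal Z$ in one pattern entry is $O(N^{-3/2})$. By Lindeberg replacement and McDiarmid's inequality, the unconstrained pressure with Rademacher patterns is $p_N[G]+o(1)$ in probability.

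Now express the Gibbs average through the system without pattern $\mu$. Jensen's inequality for the denominator, followed by Cauchy–Schwarz, gives
$$\mathbb E\langle1_{|m_\mu|>\varepsilon}\rangle\le Ce^{-N\varepsilon^2/4}.\tag{11}$$
So the constraint in (1) removes a vanishing fraction of the partition function. Propositions 1 and 2 then settle the case $\beta=0$.

For $\beta>0$, choose a bounded regular $\varphi$ with $0\le\varphi\le x^2/2$ and $\varphi=x^2/2$ on $[-1,1]$. Put $F_L(x)=\beta L^2\varphi(x/L)+f(x)\le F(x)$. If $\mathcal K\le0$, Proposition 2 gives
$$\underline p\ge p_{\rm RS}-\alpha\mathbb E(F-F_L)(X_1),$$
and the last term vanishes as $L\to\infty$.

For the upper bound, with probability tending to one, $\sum_\mu x_\mu^2\le CN$ for all $\sigma$. Fix a large $n$ and put $L_i=n^{2^i}$. For each $\sigma$ there is an $i<n$ such that the patterns with $L_i<|x_\mu|\le L_{i+1}$ contribute at most $CN/n$ to $\sum_\mu x_\mu^2$.

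Let $\mathcal I=\{\mu:|x_\mu|>L_{i+1}\}$, so that $|\mathcal I|\le CN/L_i^4$. For $\mu\in\mathcal I$, let $y_\mu$ be the integer nearest to $\beta x_\mu$. Then
$$\sum_\mu F(x_\mu)\le\sum_{\mu\notin\mathcal I}F_{L_i}(x_\mu)+\sum_{\mu\in\mathcal I}\Big(y_\mu x_\mu-\frac{y_\mu^2}{2\beta}\Big)+\frac{CN}n .$$
We have $|y|^2\le CN$, and $|y_\mu|\le\beta\varepsilon\sqrt N+1$ by the constraint in (1). For each $i$ there are at most $\exp(CN\log L_i/L_i^4)$ pairs $(\mathcal I,y)$.

Fix such a pair, and consider the pressure on $\Sigma_N$ defined by the right-hand side. By McDiarmid's inequality, it exceeds its mean by $n^{-1/2}$ with probability at most $\exp(-cN/(nL_i^2))$. For large $n$, a union bound over all pairs applies.

Lindeberg replacement changes the mean by at most $C\sum_\mu|y_\mu|^3N^{-3/2}+o(1)\le C\varepsilon+o(1)$. After it, the patterns in $\mathcal I$ form a Gaussian field of variance $h=|y|^2/N$. Restoring $|\mathcal I|$ independent patterns with energy $F_{L_i}$ lowers the mean by at most $C|\mathcal I|/N$, by Jensen's inequality. Proposition 1 thus bounds the mean by
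$$\alpha V_\theta[F_{L_i}]+\sup J_\theta+\tfrac h2\big(1-q-\tfrac1\beta\big)+C\big(\varepsilon+\tfrac1n\big)+o(1).$$
The $h$ term is nonpositive because $\Delta(q)>0$, and $V_\theta[F_{L_i}]\le V_\theta[F]$. Letting $\varepsilon\downarrow0$ and $n\to\infty$ gives $\overline p\le p_{\rm 1RSB}$.

### C.2 Dense networks

For fixed $\sigma$, we have $\mathbb E\exp\big(\frac14x_\mu^2\,1_{|x_\mu|>\log N}\big)\le1+Ce^{-c\log^2N}$. By Markov's inequality and a union bound, with probability tending to one,
$$\sum_\mu x_\mu^2\,1_{|x_\mu|>\log N}\le4N\quad\text{for all }\sigma .$$
Under the constraint in (1), these patterns contribute at most $C\varepsilon^{P-2}N$ to the energy. We may therefore replace $x^P$ by $x^P1_{|x|\le\log N}$. Recentering costs $o(1)$.

Each pattern now contributes a centered process bounded by $b_N=CN^{1-P/2}\log^PN=o(1)$. As in (11), the constraint can be dropped. By the Efron–Stein inequality, the log-partition function has variance $O(Kb_N^2)=o(N^2)$.

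Replace these processes, one pattern at a time, by Gaussian processes with the same covariance. A third-order Taylor expansion bounds the total change in the mean by $O(Kb_N^3)=o(N)$.

Uniformly in two configurations with overlap $t$, the joint moments of their variables $x_\mu$ differ by $O(1/N)$ from those of two standard Gaussians with correlation $t$. The Hermite expansion of $x^P$ then shows that the total covariance is $N\nu(t)+o(N)$, with $\nu$ as in (7). Gaussian interpolation removes the $o(N)$ error. ∎
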